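\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{lmodern,mathtools,amsthm,amssymb,dsfont}
\usepackage[colorlinks,allcolors=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\rd}{\mathbb{R}^{d}}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\proba}{\mathbb{P}}
\newcommand{\ml}{\mathcal{M}_{\lambda}}
\newcommand{\linf}{\mathcal{L}_{\mu}^{\infty}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\kcal}{\mathcal{K}}
\newcommand{\un}{\mathds{1}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\dist}{\operatorname{dist}}

\title{Sharp well-posedness for the $\infty$-parent\\ spatial $\Lambda$-Fleming-Viot process}
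\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\infty$-parent spatial $\Lambda$-Fleming-Viot process (SLFV) describes a population which invades $\rd$ through a Poisson point process of balls, whose radii have intensity~$\mu$. Louvet constructed it when $\int r^{d}\mu(dr)<\infty$, proved that its martingale problem is well-posed when $\int(1+r)^{2d-1}\mu(dr)<\infty$, and left uniqueness open in the remaining cases. We settle this question. The martingale problem is well-posed if and only if $\mu$ is finite or the initial population has full support. Otherwise it has a continuum of solutions. We then show that the same operator, on a larger domain which does not depend on~$\mu$, characterizes the process for every initial condition under the sole assumption $\int r^{d}\mu(dr)<\infty$. The description of the process as a growth model, its self-duality and the non-explosion of its dual hold in the same generality. The main tool is a Lyapunov function built from a $p$-capacity with $p>d$.
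\end{abstract}

\noindent\textbf{\textit{Running headline:}} Well-posedness for the $\infty$-parent SLFV

\tableofcontents

\section{Introduction}

A model for the genetics of a range expansion has to describe both the region that the population occupies and the ancestry of the individuals who live there. Growth models such as that of Deijfen \cite{D03} address the first task. The spatial $\Lambda$-Fleming-Viot process \cite{BEV10} addresses the second, but for a population which already fills the space. Louvet \cite{L23} connected the two by regarding empty space as inhabited by ``ghost'' individuals. Reproduction events fall on balls $B(x,r)$ with intensity $dt\otimes dx\otimes\mu(dr)$. In the $k$-parent SLFV, an event fills its ball with real individuals if one of $k$ uniformly sampled potential parents is real, and with ghosts otherwise. Letting $k\to\infty$ gives the $\infty$-parent SLFV, in which a ball becomes occupied as soon as it overlaps the occupied region.

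The limit is constructed in \cite{L23} under the usual condition for SLFVs,
\begin{equation}\label{eq:cond}
\int_{0}^{\infty}r^{d}\mu(dr)<\infty .
\end{equation}
However, the uniqueness of the solution to the martingale problem, the description as a growth model and the duality relation \cite[Theorem~2.14, Propositions~2.18 and~2.19]{L23} are obtained under a stronger assumption, Condition~(2.4) of that paper, which is equivalent to
\begin{equation}\label{eq:strong}
\int_{0}^{\infty}(1+r)^{2d-1}\mu(dr)<\infty .
\end{equation}
Whether uniqueness holds without \eqref{eq:strong} is left open in \cite[Section~5.1]{L23}. The later studies of the process \cite{IL25,LR24,LV24} assume that events have finite intensity and bounded size. In that setting, Louvet and Roberts \cite{LR24} represented the planar process by chains of events, a point of view that we adopt here. To our knowledge, \eqref{eq:strong} has not been weakened so far.

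Condition \eqref{eq:strong} excludes two kinds of measures. The first kind has heavy tails. For instance, the measures $\un_{\{r\geq1\}}r^{-d-1-\alpha}dr$ with $\alpha\in(1,2)$, used in \cite{BEV13} to model long-range dispersal, all violate \eqref{eq:strong} when $d\geq3$. The exponent $2d-1$ comes from a comparison with a branching process. It also appears in Hall's work \cite{H85} on the Boolean model, where Gou\'er\'e \cite{G08,G09} lowered it to~$d$, so one may expect this restriction to be unnecessary. The second kind has infinite mass near~$0$. Every open set is then hit by infinitely many events in every time interval, and the dual process jumps at an infinite rate.

We treat the whole range \eqref{eq:cond}, in every dimension and for every initial condition.
\begin{enumerate}
\item We determine exactly when the martingale problem of \cite{L23} is well-posed (Theorem~\ref{thm:criterion}). Heavy tails never destroy uniqueness. Infinite mass always does, unless the population is initially present in every open set.
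\item We show that the same operator always has a well-posed martingale problem once its domain is suitably enlarged (Theorem~\ref{thm:wellposed}).
\item We show that the growth model description and the duality relation need nothing more than \eqref{eq:cond}, and that the $\infty$-parent SLFV is the smallest solution to the original problem (Theorem~\ref{thm:growth}).
\end{enumerate}

Uniqueness fails because the jump rates depend on the \emph{support} of the occupied region, whereas the test functions of \cite{L23} only measure its \emph{volume}. When $\mu$ is infinite, a dust of small balls of arbitrarily small volume can carry the support anywhere. To exclude this, we need test functions which detect a single point of the support, yet whose total variation under the events of radius $r$ is only of order $r^{d}$. Variational $p$-capacities with $p>d$ have both properties. They yield a Lyapunov function which shows that small events can be discarded if the other events are slightly dilated. The idea of absorbing small balls into enlarged large ones goes back to work of Menshikov, Popov and Vachkovskaia on multiscale percolation \cite{MPV01}, where it is carried out by stochastic domination. Our argument is different, since it must apply to an unknown solution of a martingale problem.

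Section~\ref{sec:def} contains the definitions and the main results. In Section~\ref{sec:growth}, we identify the $\infty$-parent SLFV with a growth process and show that it solves the enlarged martingale problem. Section~\ref{sec:cap} is devoted to the capacity estimate and to the non-explosion of the dual. Uniqueness and non-uniqueness are proved in Section~\ref{sec:unique}, and two technical lemmas are deferred to Section~\ref{sec:tech}. From \cite{L23}, the proofs use only the definitions.

\section{Definitions and main results}\label{sec:def}

\subsection{The $\infty$-parent SLFV and its operator}

\paragraph{Notation}
Let $d\geq1$. We write $|A|$ for the Lebesgue measure of $A\subseteq\rd$. Balls are open, $V_{r}=|B(0,r)|$, and $aB=B(x,ar)$ if $B=B(x,r)$. Throughout, $\mu$ is a measure on $(0,\infty)$ satisfying \eqref{eq:cond}. We identify a ball with its centre and radius, and set
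\[
\nu(dB)=dx\,\mu(dr),\qquad \beta=\int_{0}^{\infty}V_{r}\,\mu(dr)<\infty .
\]
Let $\Pi$ be a Poisson point process of \emph{events} $(s,B)$, $s>0$, with intensity $ds\otimes\nu(dB)$. Distinct events a.s.\ occur at distinct times. An event \emph{covers} the points of its ball, so that a given point is covered at rate~$\beta$. By \eqref{eq:cond}, for every bounded set $Q$ and every $\rho>0$,
\begin{equation}\label{eq:finite}
\nu\{B(x,r):r\geq\rho,\ B(x,2r)\cap Q\neq\emptyset\}<\infty .
\end{equation}

The state space $\ml$ of \cite{L23} consists of the measures $(\un_{A^{c}}(x)\delta_{0}(d\kappa)+\un_{A}(x)\delta_{1}(d\kappa))dx$ on $\rd\times\{0,1\}$, with the vague topology. We identify such a measure with the Borel set $A$ occupied by real individuals. Equalities and inclusions between states are understood up to null sets. Weak-$*$ convergence of indicator functions to an indicator function implies convergence in $L^{1}_{\mathrm{loc}}$, so the topology of $\ml$ is that of $L^{1}_{\mathrm{loc}}$.

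Let $S(A)$ be the support of the measure $\un_{A}(x)dx$. It is closed, and $|A\setminus S(A)|=0$. For a ball $B$, we write
\[
B\sim A\quad\Longleftrightarrow\quad|B\cap A|>0\quad\Longleftrightarrow\quad B\cap S(A)\neq\emptyset .
\]
We set $T_{B}A=A\cup B$ if $B\sim A$, and $T_{B}A=A$ otherwise. For $\Phi:\ml\to\mathbb{R}$, let $\Delta_{B}\Phi(A)=\Phi(T_{B}A)-\Phi(A)$.

\paragraph{Definition}
We restate the construction of \cite[Definitions~3.1, 3.4 and~3.7]{L23}. Fix a Borel set $A_{0}$. Mark each event with an infinite sequence of \emph{potential parents}, which are independent and uniform in its ball. A \emph{lineage} issued from an event $e$ is a finite sequence $(e_{1},y_{1}),\dots,(e_{n},y_{n})$ such that:
\begin{itemize}
\item $e_{1}=e$, and each $y_{i}$ is a potential parent of $e_{i}$;
\item for $i<n$, $e_{i+1}$ is the latest event before $e_{i}$ which covers $y_{i}$;
\item no event before $e_{n}$ covers $y_{n}$.
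\end{itemize}
Call $e$ \emph{$k$-fertile} if some lineage issued from $e$, using only the first $k$ potential parents of each event, ends at a point $y_{n}\in A_{0}$. The $k$-parent SLFV $(A^{k}_{t})_{t\geq0}$ is defined as follows: $x\in A_{t}^{k}$ if the last event of $(0,t]$ covering $x$ is $k$-fertile, or if no event of $(0,t]$ covers $x$ and $x\in A_{0}$. Almost surely, this makes sense for almost every $x$ and all $t$. The \emph{$\infty$-parent SLFV} is the increasing limit
\[
A^{\infty}_{t}=\bigcup_{k\geq2}A^{k}_{t}.
\]

\paragraph{Martingale problem}
Let $\dom_{0}$ be the set of functions $\Psi_{F,f}(A)=F(\int_{A^{c}}f)$, with $F\in C^{1}(\mathbb{R})$ and $f\in C_{c}(\rd)$. In our notation, the operator defined on $\dom_{0}$ in \cite{L23} is
\begin{equation}\label{eq:operator}
\linf\Phi(A)=\int\Delta_{B}\Phi(A)\,\nu(dB).
\end{equation}
We shall use the same formula on a larger domain.

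\begin{defn}
Let $\dom$ be the set of bounded Borel functions $\Phi:\ml\to\mathbb{R}$ such that:
\begin{enumerate}
\item[(D1)] for some bounded set $Q$, $\Phi(A)$ depends only on $A\cap Q$;
\item[(D2)] $\Phi(A^{m})\to\Phi(A)$ whenever $A^{m}\uparrow A$;
\item[(D3)] for some constant $C_{\Phi}$, we have $\int_{\rd}|\Delta_{B(x,r)}\Phi(A)|\,dx\leq C_{\Phi}V_{r}$ for all $A\in\ml$ and $r>0$.
\end{enumerate}
\end{defn}

The set $\dom$ does not depend on $\mu$. By (D3), the integral \eqref{eq:operator} converges absolutely and $|\linf\Phi|\leq C_{\Phi}\beta$. Moreover $\dom_{0}\subseteq\dom$, because $|\Delta_{B}\Psi_{F,f}|\leq C\int_{B}|f|$ for some $C=C(F,f)$.

Let $\dom'\subseteq\dom$. A \emph{solution to the martingale problem} $(\linf,\dom',A_{0})$ is a c\`adl\`ag $\ml$-valued process $(A_{t})_{t\geq0}$ started from $A_{0}$ such that, for every $\Phi\in\dom'$,
\[
\Big(\Phi(A_{t})-\Phi(A_{0})-\int_{0}^{t}\linf\Phi(A_{s})\,ds\Big)_{t\geq0}
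\]
is a martingale in the natural filtration of the process. The problem is \emph{well-posed} if a solution exists and all solutions have the same law. The problem studied in \cite{L23} is the case $\dom'=\dom_{0}$.

\subsection{Well-posedness}

Our first result answers the question raised in \cite{L23}.

\begin{thm}\label{thm:criterion}
Let $\mu$ satisfy \eqref{eq:cond}, and let $A_{0}\in\ml$. The martingale problem $(\linf,\dom_{0},A_{0})$ is well-posed if and only if
\[
\mu((0,\infty))<\infty\qquad\text{or}\qquad S(A_{0})=\rd .
\]
In that case, its solution is the $\infty$-parent SLFV. Otherwise, it has a continuum of solutions with distinct laws. The same statements hold for any domain $\dom_{0}\subseteq\dom'\subseteq\dom$ which consists of continuous functions.
\end{thm}

Thus the continuous elements of $\dom$ do not suffice to characterize the process in general. Our second result is that the full domain does.

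\begin{thm}\label{thm:wellposed}
For every $\mu$ satisfying \eqref{eq:cond} and every $A_{0}\in\ml$, the martingale problem $(\linf,\dom,A_{0})$ is well-posed, and its solution is the $\infty$-parent SLFV.
\end{thm}

Both theorems are proved in Section~\ref{sec:unique}.

\begin{rem}
Condition \eqref{eq:cond} cannot be relaxed, since the operator is not finite without it. Indeed, let $A$ be a dense open set of finite volume, and let $\Phi(A')=\int_{(A')^{c}}f$, where $f\in C_{c}(\rd)$ is nonnegative and $\Phi(A)>0$. Then $\linf\Phi(A)=-\beta\,\Phi(A)$.
\end{rem}

\subsection{Growth model and duality}

Let $a\geq1$. An \emph{$a$-chain} in $(0,t]$ is a finite sequence of events $(s_{1},B_{1}),\dots,(s_{n},B_{n})$ such that $s_{1}<\dots<s_{n}\leq t$ and $aB_{i}\cap aB_{i+1}\neq\emptyset$ for $i<n$. A \emph{chain} is a $1$-chain. The following definition is essentially the chain representation of \cite{LR24}.

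\begin{defn}
Given $A_{0}$, an event is \emph{accepted} if it is the last event of a chain with $B_{1}\sim A_{0}$. The \emph{chain process} started from $A_{0}$ is
\[
G_{t}=A_{0}\cup\bigcup\{B:(s,B)\text{ is accepted},\ s\leq t\}.
\]
\end{defn}

The $\infty$-parent ancestral process of \cite{L23} follows the same jump rule, so the chain process is also the candidate for the dual. In that role, we denote it by $(E_{t})_{t\geq0}$.

\begin{thm}\label{thm:growth}
Let $\mu$ satisfy \eqref{eq:cond}. Let $A_{0}$ and $E_{0}$ be Borel sets, and let $G$ and $E$ be the chain processes started from them.
\begin{enumerate}
\item[(i)] Almost surely, $A^{\infty}_{t}=G_{t}$ for all $t$, and $\sup_{t\leq T}|(A^{k}_{t}\triangle G_{t})\cap Q|\to0$ as $k\to\infty$ for all $T>0$ and all bounded Borel sets $Q$.
\item[(ii)] For all $t\geq0$,
\begin{equation}\label{eq:duality}
\proba(|A^{\infty}_{t}\cap E_{0}|=0)=\proba(|A_{0}\cap E_{t}|=0).
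\end{equation}
\item[(iii)] If $E_{0}$ is bounded, then a.s.\ $E_{t}$ is bounded for all $t$.
\item[(iv)] Every solution $A$ to $(\linf,\dom_{0},A_{0})$ can be coupled with the $\infty$-parent SLFV so that $A^{\infty}_{t}\subseteq A_{t}$ for all~$t$. In law, $A^{\infty}$ is the only solution which satisfies \eqref{eq:duality} for all $t$ and all balls~$E_{0}$.
\end{enumerate}
\end{thm}

Parts (i), (ii) and (iv) are proved in Section~\ref{sec:growth}. Part (iii) can also be deduced from Gou\'er\'e's theorem on the Boolean model \cite[Theorem~1.1]{G09}. We obtain it in Section~\ref{sec:cap} as a short consequence of the capacity estimate.

\section{The $\infty$-parent SLFV as a growth process}\label{sec:growth}

For bounded $Q$, the sum $\sum_{(s,B)\in\Pi,\,s\leq t}|B\cap Q|$ has expectation $\beta t|Q|$. Hence any process obtained by adding to $A_{0}$ the balls of a subfamily of $\Pi$, each at its own time, is a.s.\ c\`adl\`ag. Its left limit at $t$ is obtained by adding the balls with $s<t$. In particular, this applies to $G$.

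\subsection{Identification of the limit of the $k$-parent SLFV}

\begin{lem}\label{lem:lineage}
Let $W$ be a Borel set, all of whose points lie in $S(W)$. Almost surely, from every event $(s,B)$ with $B\sim W$ there is a lineage with $y_{i}\in W$ for all $i$.
\end{lem}

\begin{proof}
By the Mecke formula, we may start from a deterministic $e_{1}=(s,B)$ whose potential parents are independent of $\Pi$. Almost surely one of them lies in $W$; let $y_{1}$ be the first. Let $e_{2}$ be the latest earlier event covering $y_{1}$, if there is one. Its ball contains $y_{1}\in S(W)$, so it meets $W$ in a set of positive volume. We can thus let $y_{2}$ be its first potential parent in $W$, and continue in the same way.

This procedure reads $\Pi$ backwards in time. By the strong Markov property, the times between successive events are independent exponential variables with parameter $\beta$, until time $0$ is passed. The procedure therefore stops after finitely many steps.
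\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}(i) and (ii)]
Call an event \emph{fertile} if it is $k$-fertile for some $k$. We first show that a.s.\ the fertile events are exactly the accepted ones.

Almost surely, no potential parent lies in the null set $A_{0}\setminus S(A_{0})$. The events of a lineage ending in $A_{0}$, read in reverse order, then form a chain with $B_{1}\sim A_{0}$. So fertile events are accepted.

For the converse, apply Lemma~\ref{lem:lineage} to $A_{0}\cap S(A_{0})$ and to all balls with rational centre and radius. The first choice shows that every event $(s,B)$ with $B\sim A_{0}$ is fertile. Now let $e'=(s',B')$ be fertile, and let $e=(s,B)$ satisfy $s>s'$ and $B\cap B'\neq\emptyset$. Choose a rational ball $W\subseteq B\cap B'$, and a lineage issued from $e$ which stays in $W$. Let $e_{i}$ be the last event in this sequence which is later than $e'$. Since $e'$ covers $y_{i}$, the event $e_{i+1}$ exists and is equal to $e'$. Continuing with a lineage from $e'$ which ends in $A_{0}$, we see that $e$ is fertile. By induction along a chain, accepted events are fertile.

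Almost every $x$ lies outside $A_{0}\setminus S(A_{0})$ and is covered finitely many times in bounded time intervals. Fix such an $x$. If no event of $(0,t]$ covers $x$, then $x\in G_{t}$ and $x\in A_{t}^{k}$ are both equivalent to $x\in A_{0}$. Otherwise, let $e$ be the last such event. If $e$ is accepted, then $x\in G_{t}$. Conversely, if $x$ belongs to $A_{0}$ or to the ball of an accepted event of $(0,t]$, then $e$ is accepted. Hence, for each $T$, there is $k_{T}(x)<\infty$ such that $\un_{A^{k}_{t}}(x)=\un_{G_{t}}(x)$ for all $t\leq T$ and $k\geq k_{T}(x)$. Since $|\{x\in Q:k_{T}(x)>k\}|\to0$, this proves (i).

Finally, $|G_{t}\cap E_{0}|>0$ if and only if $|A_{0}\cap E_{0}|>0$ or there is a chain in $(0,t]$ with $B_{1}\sim A_{0}$ and $B_{n}\sim E_{0}$. The map $s\mapsto t-s$ preserves the law of $\Pi$ on $(0,t)$ and exchanges the roles of $A_{0}$ and $E_{0}$. This proves (ii).
\end{proof}

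From now on, we work with $G$ instead of $A^{\infty}$.

\subsection{Existence of a solution on the enlarged domain}

\begin{prop}\label{prop:existence}
The process $G$ solves the martingale problem $(\linf,\dom,A_{0})$.
\end{prop}

\begin{proof}
The set $\mathbb{B}_{m}=\{B(x,r):|x|\leq m,\ r\geq1/m\}$ has finite $\nu$-measure. Let $G^{m}$ be the chain process built from the events whose ball is in $\mathbb{B}_{m}$. It jumps at a finite rate, so for $\Phi\in\dom$,
\begin{equation}\label{eq:trunc}
\Phi(G^{m}_{t})-\Phi(A_{0})-\int_{0}^{t}\int_{\mathbb{B}_{m}}\Delta_{B}\Phi(G^{m}_{s})\,\nu(dB)\,ds
\end{equation}
is a martingale in the filtration of $\Pi$.

Chains are finite, so $G^{m}_{s}\uparrow G_{s}$, and therefore $T_{B}G^{m}_{s}\uparrow T_{B}G_{s}$ for each $B$. By (D2), we have $\Phi(G^{m}_{s})\to\Phi(G_{s})$ and $\Delta_{B}\Phi(G^{m}_{s})\to\Delta_{B}\Phi(G_{s})$. For fixed $r$, these increments are uniformly bounded, and by (D1) they vanish for $x$ outside a fixed bounded set. So their integrals in $x$ converge. By (D3), we may then pass to the limit in the integrals in $r$ and $s$. The martingales \eqref{eq:trunc} are bounded by $2\|\Phi\|_{\infty}+C_{\Phi}\beta t$, so their limit is a martingale. It is adapted to the natural filtration of $G$, which completes the proof.
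\end{proof}

\subsection{Comparison with the other solutions}

We say that $(A,\Pi)$ \emph{solves the growth equation} if the following holds for some filtration $(\mathcal{F}_{t})$ satisfying the usual conditions: $\Pi$ is an $(\mathcal{F}_{t})$-Poisson point process with intensity $ds\otimes\nu$, the process $A$ is c\`adl\`ag and adapted, and a.s., for all $t$,
\begin{equation}\label{eq:growth}
A_{t}=A_{0}\cup\bigcup\{B:(s,B)\in\Pi,\ s\leq t,\ B\sim A_{s-}\}.
\end{equation}
In this case $A$ is nondecreasing, and $A_{s}=T_{B}A_{s-}$ for every $(s,B)\in\Pi$.

An event $(s,B)$ is accepted if and only if $B\sim G_{s-}$, so $(G,\Pi)$ solves the growth equation. By Lemma~\ref{lem:representation} below, every solution to $(\linf,\dom_{0},A_{0})$ also solves it, for a suitable $\Pi$ on an extension of the probability space. Whenever $(A,\Pi)$ solves the growth equation, $G$ denotes the chain process built from the same $A_{0}$ and $\Pi$.

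\begin{lem}\label{lem:comparison}
If $(A,\Pi)$ solves the growth equation, then a.s.\ $G_{t}\subseteq A_{t}$ for all $t$. Suppose moreover that for all $r>0$ and $0<t<t'$,
\begin{equation}\label{eq:hit}
\proba(B(x,r)\sim A_{t})\leq\proba(B(x,r)\sim G_{t'})\quad\text{for almost every }x.
\end{equation}
Then a.s.\ $A_{t}=G_{t}$ for all $t$.
\end{lem}

\begin{proof}
By induction along a chain, every accepted event $(s,B)$ satisfies $B\sim A_{s-}$. This gives the inclusion.

Assume \eqref{eq:hit}. For $\nu$-almost every $B$, the inequality holds for all rational $t<t'$. Fix such a $B$. The function $g(s)=\proba(B\sim G_{s})$ is nondecreasing, and at each of its continuity points,
\[
\proba(B\sim A_{s-})\leq g(s+)=g(s-)=\proba(B\sim G_{s-}).
\]
By the compensation formula, the expected number of events with $B\sim A_{s-}$ and $B\not\sim G_{s-}$ is
\[
\int\!\!\int_{0}^{\infty}\big(\proba(B\sim A_{s-})-\proba(B\sim G_{s-})\big)\,ds\,\nu(dB)=0 .
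\]
So the same balls appear in \eqref{eq:growth} for $A$ and for $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}(iv)]
The coupling is given by Lemmas~\ref{lem:representation} and~\ref{lem:comparison}. If $A$ satisfies \eqref{eq:duality} for balls, then $\proba(B\sim A_{t})=\proba(B\sim G_{t})$ for all $B$ and $t$. Thus \eqref{eq:hit} holds, and $A=G$.
\end{proof}

\section{A capacity estimate and non-explosion of the dual}\label{sec:cap}

In this section, we show that the support of a solution to $(\linf,\dom,A_{0})$ can only spread along finite chains of slightly dilated balls.

\subsection{Capacities as test functions}

Let $p=d+1$. Let $\mathcal{W}$ be the set of continuous functions $u:\rd\to[0,1]$ whose weak gradient is in $L^{p}(\rd)$. Morrey's inequality \cite[Section~4.5.3]{EG92} provides a constant $\gamma=\gamma(d)$ such that, for every $u\in\mathcal{W}$ and every ball $B$ of radius $r$,
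\begin{equation}\label{eq:morrey}
|u(y)-u(z)|^{p}\leq\gamma\,r\int_{B}|\nabla u|^{p}\qquad\text{for all }y,z\in B .
\end{equation}
Let $Q$ be a bounded open cube, which we omit from the notation. For $K\subseteq Q$ compact and $A\in\ml$, set
\[
c_{K}(A)=\inf\Big\{\int_{\rd}|\nabla u|^{p}:u\in\mathcal{W},\ u=1\text{ on }K,\ u=0\text{ a.e.\ on }A\cup Q^{c}\Big\}\in[0,\infty].
\]
This quantity is nondecreasing in $K$ and in $A$, and depends on $A$ only through $A\cap Q$. Since an admissible function is continuous, it vanishes at every point of $S(A)$.

\begin{lem}\label{lem:cap}
Let $K\subseteq Q$ be compact, let $A\in\ml$, and let $B=B(x,r)$.
\begin{enumerate}
\item[(a)] We have $c_{K}(A)<\infty$ if and only if $K\cap S(A)=\emptyset$, and the infimum is then attained. The function $c_{K}$ is lower semicontinuous on $\ml$.
\item[(b)] If $B\sim A$ and $2B\cap K\neq\emptyset$, then $c_{K}(A)\geq1/(2\gamma r)$.
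\item[(c)] For each $b\in(1,2]$, there is a constant $C_{b}$, depending only on $b$ and $d$, with the following property. If $c_{K}(A)<\infty$, $u$ is a minimizer and $B\sim A$, then
\[
c_{K\setminus bB}(A\cup B)\leq c_{K}(A)+C_{b}\int_{bB}|\nabla u|^{p}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $K$ meets $S(A)$, no function is admissible. Otherwise, $(1-\dist(\cdot,K)/\epsilon)^{+}$ is admissible for small $\epsilon$.

Let $A^{m}\to A$, and let $u_{m}$ be admissible for $A^{m}$, with $\sup_{m}\int|\nabla u_{m}|^{p}<\infty$. By \eqref{eq:morrey} and the Arzel\`a--Ascoli theorem, along a subsequence $u_{m}$ converges uniformly to some $u\in\mathcal{W}$, and $\nabla u_{m}\to\nabla u$ weakly in $L^{p}$. As $\int_{A}u=\lim\int_{A^{m}}u_{m}=0$, the function $u$ is admissible for $A$. Along the subsequence, $\int|\nabla u|^{p}\leq\liminf\int|\nabla u_{m}|^{p}$. This gives lower semicontinuity, and taking $A^{m}=A$ gives a minimizer.

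(b) An admissible function takes both values $0$ and $1$ in $2B$. Apply \eqref{eq:morrey} to this ball.

(c) Let $\eta:\rd\to[0,1]$ be a Lipschitz function, equal to $0$ on $B$ and to $1$ outside $bB$, with $|\nabla\eta|\leq1/((b-1)r)$. Then $u\eta$ is admissible for $c_{K\setminus bB}(A\cup B)$, and it coincides with $u$ outside $bB$. Since $u$ vanishes at some point of $B$, \eqref{eq:morrey} gives $\sup_{bB}u^{p}\leq\gamma br\int_{bB}|\nabla u|^{p}$. Therefore
\[
\int_{bB}|\nabla(u\eta)|^{p}\leq2^{p-1}\Big(1+\frac{V_{br}\,\gamma br}{((b-1)r)^{p}}\Big)\int_{bB}|\nabla u|^{p}.
\]
The prefactor does not depend on $r$, because $p=d+1$.
\end{proof}

The error term in (c) is local. Integrating it over the centre of the ball gives
\begin{equation}\label{eq:fubini}
\int_{\rd}\Big(\int_{B(x,br)}|\nabla u|^{p}\Big)dx=b^{d}\,V_{r}\,c_{K}(A).
\end{equation}
This is why only the $d$-th moment of $\mu$ will be needed.

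\begin{lem}\label{lem:test}
For every compact $K\subseteq Q$ and every $\ell>0$, the function $\Phi_{K,\ell}=c_{K}\wedge\ell$ belongs to $\dom$.
\end{lem}

\begin{proof}
The function is bounded and satisfies (D1). It is nondecreasing and lower semicontinuous, so it is Borel and satisfies (D2). For (D3), we may assume that $c_{K}(A)<\ell$, since otherwise all increments vanish. Let $\rho=1/(2\gamma\ell)$.

If $r<\rho$ and $B=B(x,r)\sim A$, then $2B\cap K=\emptyset$ by Lemma~\ref{lem:cap}(b). By Lemma~\ref{lem:cap}(c) with $b=2$ and by \eqref{eq:fubini}, the integral in (D3) is at most $2^{d}C_{2}\ell V_{r}$. If $r\geq\rho$, only the balls meeting $Q$ contribute. The integral is then at most $\ell\,|\{x:\dist(x,Q)<r\}|\leq C(Q,\ell)V_{r}$.
\end{proof}

\begin{lem}\label{lem:purejump}
Suppose that $(A,\Pi)$ solves the growth equation and that $A$ solves $(\linf,\dom,A_{0})$. Let $\Phi\in\dom$ be nondecreasing. Then a.s., for all $t$,
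\[
\Phi(A_{t})=\Phi(A_{0})+\sum_{(s,B)\in\Pi,\ s\leq t}\Delta_{B}\Phi(A_{s-}).
\]
\end{lem}

\begin{proof}
Let $R_{t}$ be the left-hand side minus the right-hand side. The summands equal $\Phi(A_{s})-\Phi(A_{s-})$, so by (D2) they are jumps of the nondecreasing function $s\mapsto\Phi(A_{s})$ at distinct times. Hence $R$ is nonnegative and nondecreasing. By the compensation formula and the martingale property,
\[
\esp[R_{t}]=\esp\Big[\Phi(A_{t})-\Phi(A_{0})-\int_{0}^{t}\linf\Phi(A_{s})\,ds\Big]=0 .\qedhere
\]
\end{proof}

\subsection{Propagation of the support}

Let $\kcal$ be the countable family of all finite unions of closed dyadic cubes, including the empty set.

\begin{prop}\label{prop:key}
Suppose that $(A,\Pi)$ solves the growth equation and that $A$ solves $(\linf,\dom,A_{0})$. Let $a\in(1,2]$ and $t,\rho>0$, and let $K\in\kcal$ be contained in $Q$. There is a constant $C'_{a}$, depending only on $a$ and $d$, such that the following holds outside an event of probability at most
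\[
2\gamma\rho\,e^{C'_{a}\beta t}\,c_{K}(A_{0}).
\]
For every $y\in K\cap S(A_{t})$, there is an $a$-chain $(s_{i},B_{i})_{1\leq i\leq n}$ in $(0,t]$, with all radii at least $\rho$, such that
\begin{equation}\label{eq:achain}
B_{1}\not\subseteq K,\qquad y\in aB_{n},\qquad B_{i}\sim A_{s_{i}-}\ \text{ for all }i.
\end{equation}
In particular, if $K\cap S(A_{0})=\emptyset$, then a.s.\ every $y\in K\cap S(A_{t})$ admits an $a$-chain in $(0,t]$ satisfying \eqref{eq:achain}.
\end{prop}

\begin{proof}
We let $K$ retreat in front of the large events, and we control the capacity between the retreating set and the occupied region. Set $b=(1+a)/2$ and $\ell=1/(2\gamma\rho)$. We may assume that $c_{K}(A_{0})<\ell$, since otherwise the bound on the probability is at least $1$.

\smallskip\noindent\emph{Step 1: the retreating set.}
Let $L\in\kcal$ and $B=B(x,r)$. Take the smallest $j\geq0$ such that $L$ is a union of dyadic cubes of side $2^{-j}$ and $\sqrt{d}\,2^{-j}\leq(a-b)r$. Let $\cut(L,B)\in\kcal$ be the union of those of these cubes which do not meet $bB$. Then
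\begin{equation}\label{eq:cut}
L\setminus aB\subseteq\cut(L,B)\subseteq L\setminus bB,
\end{equation}
and in particular $\cut(L,B)=L$ if $2B\cap L=\emptyset$.

Call an event $(s,B)$ an \emph{update} if its radius is at least $\rho$, $2B\cap K\neq\emptyset$ and $B\sim A_{s-}$. By \eqref{eq:finite}, there are a.s.\ finitely many updates in bounded time intervals. Let $(K_{s})_{s\geq0}$ start from $K_{0}=K$, jump to $K_{s}=\cut(K_{s-},B)$ at each update $(s,B)$, and stay constant between updates. This process is adapted. Set
\[
X_{s}=\Phi_{K_{s},\ell}(A_{s}).
\]
By Lemma~\ref{lem:test}, the conclusion of Lemma~\ref{lem:purejump} holds a.s.\ simultaneously for the countably many functions $\Phi_{L,\ell}$ with $L\in\kcal$, $L\subseteq K$. Apply it between consecutive updates, and use (D2) for the left limits. We find that $X$ is c\`adl\`ag, that $X_{s-}=\Phi_{K_{s-},\ell}(A_{s-})$, and that for all $v\geq0$,
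\begin{equation}\label{eq:Xsum}
X_{v}=X_{0}+\sum_{(s,B)\in\Pi,\ s\leq v}(X_{s}-X_{s-}),
\end{equation}
where the sum converges absolutely. Define the stopping time $\tau=\inf\{s:X_{s}=\ell\}$. By right-continuity, $X_{\tau}=\ell$ if $\tau<\infty$. Moreover, by lower semicontinuity,
\begin{equation}\label{eq:before}
c_{K_{s-}}(A_{s-})=X_{s-}\leq\ell\qquad\text{for }0<s\leq\tau .
\end{equation}

\smallskip\noindent\emph{Step 2: the Lyapunov bound.}
Let $(s,B)$ be an event with $s\leq\tau$ and $B\sim A_{s-}$. If it is not an update, then $2B\cap K_{s-}=\emptyset$. Indeed, either $2B\cap K=\emptyset$, or the radius is less than $\rho$ and we use Lemma~\ref{lem:cap}(b) with \eqref{eq:before}. So $K_{s}=\cut(K_{s-},B)$ whether or not the event is an update. Consequently, every event with $s\leq\tau$ satisfies $X_{s}-X_{s-}=J(K_{s-},A_{s-},B)$, where
\[
J(L,A,B)=\un_{\{B\sim A\}}\big(\Phi_{\cut(L,B),\ell}(A\cup B)-\Phi_{L,\ell}(A)\big).
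\]
If $c_{L}(A)\leq\ell$, then \eqref{eq:cut}, Lemma~\ref{lem:cap}(c) and \eqref{eq:fubini} give
\[
\int J(L,A,B)^{+}\,\nu(dB)\leq C'_{a}\,\beta\,c_{L}(A),\qquad\text{where }C'_{a}=b^{d}C_{b}.
\]
By \eqref{eq:Xsum}, \eqref{eq:before} and the compensation formula, for all $v\geq0$,
\[
\esp[X_{v\wedge\tau}]\leq X_{0}+C'_{a}\beta\,\esp\Big[\int_{0}^{v\wedge\tau}X_{s-}\,ds\Big]\leq X_{0}+C'_{a}\beta\int_{0}^{v}\esp[X_{s\wedge\tau}]\,ds .
\]
Since $X$ is bounded, Gronwall's lemma yields $\ell\,\proba(\tau\leq t)\leq\esp[X_{t\wedge\tau}]\leq e^{C'_{a}\beta t}c_{K}(A_{0})$. We take $\{\tau\leq t\}$ as the exceptional event.

\smallskip\noindent\emph{Step 3: construction of the chain.}
Assume that $\tau>t$. By Lemma~\ref{lem:cap}(a), we have $K_{t}\cap S(A_{t})=\emptyset$, and $K_{s-}\cap S(A_{s-})=\emptyset$ for all $s\in(0,t]$.

Let $y\in K\cap S(A_{t})$. Then $y\in K\setminus K_{t}$, so $y$ was removed at some update $(s,B)$ with $s\leq t$, and $y\in aB$ by \eqref{eq:cut}. The ball $B$ contains a point $y'\in S(A_{s-})$, and $y'\notin K_{s-}$. If $y'\notin K$, we stop. Otherwise, $y'$ was removed at an earlier update $(s',B')$, so that $y'\in aB'\cap B$, and we repeat the argument with $B'$. There are finitely many updates, so the procedure stops. Read in increasing order of time, the updates obtained form the required $a$-chain.

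The last assertion follows by letting $\rho\downarrow0$, since $c_{K}(A_{0})<\infty$ when $K\cap S(A_{0})=\emptyset$.
\end{proof}

\subsection{Consequences for the chain process}

By Proposition~\ref{prop:existence}, Proposition~\ref{prop:key} applies to the chain process with any initial condition.

\begin{lem}\label{lem:closure}
Let $t>0$. Almost surely, for every $a>1$, each point of $S(G_{t})\setminus S(A_{0})$ belongs to $aB$ for some accepted event $(s,B)$ with $s\leq t$. In particular, $\proba(y\notin S(G_{t}))\geq e^{-2^{d}\beta t}$ for every $y\notin S(A_{0})$.
\end{lem}

\begin{proof}
Every point outside $S(A_{0})$ lies in a closed dyadic cube disjoint from $S(A_{0})$. Apply the last assertion of Proposition~\ref{prop:key} to all these cubes and all rational $a\in(1,2]$. For the second claim, note that the number of events in $(0,t]$ with $y\in2B$ is Poisson with mean $2^{d}\beta t$.
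\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}(iii)]
By monotonicity, we may fix $t$ and assume that $E_{0}=B(0,R)$. For an integer $N\geq R^{2}$, let
\[
K=[-N,N]^{d},\qquad Q=(-2N,2N)^{d},\qquad A_{0}=\rd\setminus\overline{Q},\qquad\rho=\sqrt{N}.
\]
The function $(1-\dist(\cdot,K)/N)^{+}$ shows that $c_{K}(A_{0})\leq(4N)^{d}N^{-p}=4^{d}/N$. As $E_{t}$ and $A_{0}$ are open, the duality relation gives
\[
\proba(E_{t}\not\subseteq\overline{Q})=\proba(|G_{t}\cap E_{0}|>0)=\proba(S(G_{t})\cap E_{0}\neq\emptyset).
\]
We have $E_{0}\subseteq K$. Outside the exceptional event of Proposition~\ref{prop:key}, the set $S(G_{t})$ can therefore meet $E_{0}$ only if some event of $(0,t]$ has radius $r\geq\rho$ and satisfies $2B\cap E_{0}\neq\emptyset$. Since $\rho\geq R$, the centre of such an event lies in $B(0,3r)$. Hence
\[
\proba(E_{t}\not\subseteq[-2N,2N]^{d})\leq\frac{2\gamma\,4^{d}e^{C'_{2}\beta t}}{\sqrt{N}}+3^{d}t\int_{[\sqrt{N},\infty)}V_{r}\,\mu(dr),
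\]
which tends to $0$ as $N\to\infty$.
\end{proof}

\section{Uniqueness and non-uniqueness for the martingale problems}\label{sec:unique}

\subsection{Uniqueness on the enlarged domain}

\begin{proof}[Proof of Theorem~\ref{thm:wellposed}]
By Theorem~\ref{thm:growth}(i) and Proposition~\ref{prop:existence}, the $\infty$-parent SLFV is a solution. Let $A$ be any solution. By Lemma~\ref{lem:representation}, we may assume that $(A,\Pi)$ solves the growth equation. By Lemma~\ref{lem:comparison}, it is then enough to prove \eqref{eq:hit}.

Fix $r>0$ and $0<t<t'$. Let $\Gamma=S(A_{0})$, and let $E$ be a chain process started from $B(0,r)$. For $D=B(x,r)$ and $a\in(1,2]$, let $H^{a}$ be the union of $aD$ and of the balls $aB_{1}$, taken over all $a$-chains in $(0,t]$ with $aB_{n}\cap aD\neq\emptyset$.

The map $z\mapsto(z-x)/a$ sends $aD$ to $B(0,r)$. It sends the dilated balls of $\Pi$ to a Poisson point process of balls with intensity $a^{d}\,ds\otimes\nu$. Reversing time, we obtain
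\begin{equation}\label{eq:scaling}
H^{a}\ \overset{\text{law}}{=}\ x+a\,E_{a^{d}t},
\end{equation}
where $aE_{s}=\{az:z\in E_{s}\}$. In particular, $H^{a}$ is a.s.\ bounded, by Theorem~\ref{thm:growth}(iii).

We claim that a.s.\ on the event $\{D\sim A_{t}\}$, the closure of $H^{a}$ meets $\Gamma$. We may assume that the last assertion of Proposition~\ref{prop:key} holds for all $K\in\kcal$ disjoint from $\Gamma$, since there are countably many. If the compact set $\overline{H^{a}}$ did not meet $\Gamma$, it would be contained in one such $K$. Choose $y\in D\cap S(A_{t})$. Then $y\in K$, so there is an $a$-chain in $(0,t]$ with $y\in aB_{n}$ and $B_{1}\not\subseteq K$. But $B_{1}\subseteq H^{a}\subseteq K$, a contradiction.

By the claim and \eqref{eq:scaling}, whenever $a^{d}t\leq t'$,
\[
\proba(D\sim A_{t})\leq\proba\big((x+a\overline{E_{t'}})\cap\Gamma\neq\emptyset\big).
\]
The set $\overline{E_{t'}}$ is compact and $\Gamma$ is closed. So if the event on the right occurs for infinitely many $a$ of the form $1+1/n$, it also occurs for $a=1$. By Fatou's lemma,
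\begin{equation}\label{eq:closure}
\proba(D\sim A_{t})\leq\proba(x\in\Gamma-\overline{E_{t'}}),
\end{equation}
where $U-U'=\{z-z':z\in U,\ z'\in U'\}$.

It remains to remove the closure. The set $E_{t'}$ is open and bounded, so $S(E_{t'})=\overline{E_{t'}}$. By Lemma~\ref{lem:closure}, a.s.\ for every $a>1$, each point of $\overline{E_{t'}}$ lies in $aB$ for some ball $B\subseteq E_{t'}$. (For the points of $\overline{B(0,r)}$, take $B=B(0,r)$.) Lemma~\ref{lem:density} then shows that $\Gamma-\overline{E_{t'}}$ and $\Gamma-E_{t'}$ a.s.\ differ by a null set. By Fubini's theorem, for almost every $x$, the right-hand side of \eqref{eq:closure} is equal to
\[
\proba\big((x+E_{t'})\cap\Gamma\neq\emptyset\big)=\proba\big(|(x+E_{t'})\cap A_{0}|>0\big)=\proba(D\sim G_{t'}).
\]
The first equality holds because $x+E_{t'}$ is open. The second is the duality relation, since $x+E$ is a chain process started from $D$. This proves \eqref{eq:hit}.
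\end{proof}

\subsection{Uniqueness on the original domain}

\begin{prop}\label{prop:unique}
Assume that $\mu$ is finite or that $S(A_{0})=\rd$. If $(A,\Pi)$ solves the growth equation, then a.s.\ $A_{t}=G_{t}$ for all $t$.
\end{prop}

\begin{proof}
If $S(A_{0})=\rd$, then $B\sim A_{0}$ for every ball $B$, so both processes add all the balls of $\Pi$.

Assume that $\mu$ is finite. For an integer $N$, consider the chains in $(0,N]$ whose last ball meets $B(0,N)$. By time reversal and Theorem~\ref{thm:growth}(iii), the union of their balls is a.s.\ bounded. Since $\mu$ is finite, only finitely many events of $(0,N]$ have their centre in any bounded set. It follows that a.s.\ there is no infinite sequence of events with decreasing times in which consecutive balls intersect.

Let $(s,B)$ be an event with $B\sim A_{s-}$. By \eqref{eq:growth}, either $B\sim A_{0}$, or $B$ meets the ball of an earlier event $(s',B')$ with $B'\sim A_{s'-}$. In the second case, repeat the argument with $(s',B')$. The procedure must stop, so $(s,B)$ is accepted. Thus $A_{t}\subseteq G_{t}$, and Lemma~\ref{lem:comparison} gives the reverse inclusion.
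\end{proof}

\subsection{Other solutions when $\mu$ is infinite}

For $\theta\in[0,\infty)$, let $Z^{\theta}$ follow the chain process until time $\theta$, and add every ball afterwards:
\[
Z^{\theta}_{t}=G_{t\wedge\theta}\cup\bigcup\{B:(s,B)\in\Pi,\ \theta<s\leq t\}.
\]
We also set $Z^{\infty}=G$.

\begin{prop}\label{prop:nonunique}
Assume that $\mu$ is infinite, and let $\dom_{c}$ be the set of continuous elements of $\dom$. Each process $Z^{\theta}$ solves $(\linf,\dom_{c},A_{0})$. If $S(A_{0})\neq\rd$, the processes $Z^{\theta}$, $\theta\in[0,\infty]$, have distinct laws.
\end{prop}

\begin{proof}
By \eqref{eq:cond}, we have $\mu([\epsilon,\infty))<\infty$, and hence $\mu((0,\epsilon))=\infty$, for every $\epsilon>0$. So a.s., during each time interval with rational endpoints, each rational ball contains the ball of some event. Therefore, a.s.,
\begin{equation}\label{eq:dense}
S(Z^{\theta}_{s})=\rd\qquad\text{for all }s>\theta .
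\end{equation}

Let $\Phi\in\dom_{c}$, and set $\Delta^{*}_{B}\Phi(A)=\Phi(A\cup B)-\Phi(A)$. Choose dense open sets $O_{j}$ with $|O_{j}|\to0$. By continuity,
\[
\Delta_{B}\Phi(A\cup O_{j})=\Delta_{B}^{*}\Phi(A\cup O_{j})\longrightarrow\Delta^{*}_{B}\Phi(A).
\]
By Fatou's lemma, (D3) thus also holds with $\Delta^{*}$ in place of $\Delta$.

Now build $Z^{\theta,m}$ like $Z^{\theta}$, using only the events whose ball is in $\mathbb{B}_{m}$. The expression \eqref{eq:trunc} remains a martingale if we replace $G^{m}$ by $Z^{\theta,m}$, and $\Delta$ by $\Delta^{*}$ at times $s>\theta$. We have $Z^{\theta,m}_{s}\uparrow Z^{\theta}_{s}$, so we can let $m\to\infty$ exactly as in Proposition~\ref{prop:existence}. We obtain that
\[
\Phi(Z^{\theta}_{t})-\Phi(A_{0})-\int_{0}^{t\wedge\theta}\linf\Phi(Z^{\theta}_{s})\,ds-\int_{t\wedge\theta}^{t}\int\Delta^{*}_{B}\Phi(Z^{\theta}_{s})\,\nu(dB)\,ds
\]
is a martingale. By \eqref{eq:dense}, the last inner integral is equal to $\linf\Phi(Z^{\theta}_{s})$. So $Z^{\theta}$ is a solution.

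Finally, assume that $S(A_{0})\neq\rd$, and let $\theta<t<\theta'$. Then $S(Z^{\theta}_{t})=\rd$ a.s., whereas $S(Z^{\theta'}_{t})=S(G_{t})\neq\rd$ with positive probability, by Lemma~\ref{lem:closure}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $\dom_{0}\subseteq\dom'\subseteq\dom_{c}$. The $\infty$-parent SLFV solves $(\linf,\dom',A_{0})$, by Theorem~\ref{thm:growth}(i) and Proposition~\ref{prop:existence}. If $\mu$ is finite or $S(A_{0})=\rd$, uniqueness follows from Lemma~\ref{lem:representation} and Proposition~\ref{prop:unique}. Otherwise, Proposition~\ref{prop:nonunique} provides a continuum of solutions.
\end{proof}

\begin{rem}
Assume that $\mu$ is infinite. By \eqref{eq:growth}, every solution lies between $G$ and $Z^{0}$, so $Z^{0}$ is the largest solution. It is a time-homogeneous Markov process, and its dynamics are invariant under isometries. Requiring these properties therefore does not restore uniqueness.
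\end{rem}

\begin{rem}
Lemma~5.6 of \cite{L23} extends the martingale property of any solution from $\dom_{0}$ to the functions $\un_{\{|A\cap E|=0\}}$. It is stated under \eqref{eq:cond}, but its proof uses $\int(r^{d}\vee1)\mu(dr)<\infty$, and it fails when $\mu$ is infinite. Indeed, let $E$ be a ball and start $Z^{0}$ from the empty set. The function equals $1$ at time $0$ and $0$ at all positive times, while its image under $\linf$ vanishes along the path. The uniqueness theorem of \cite{L23} is not affected, because \eqref{eq:strong} forces $\mu$ to be finite.
\end{rem}

\section{Technical lemmas}\label{sec:tech}

\subsection{Poisson representation of the solutions}

We use two classical results. Filtrations satisfy the usual conditions.

\smallskip\noindent\textbf{(R1)} (A special case of \cite[Theorems~II.2.42 and~II.2.34]{JS03}.) Let $Y$ be a c\`adl\`ag adapted process in $\mathbb{R}^{n}$, and let $q_{s}(dy)$ be a predictable kernel on $\mathbb{R}^{n}\setminus\{0\}$ such that $\int|y|\,q_{s}(dy)$ is bounded. Suppose that, for every $\xi\in\mathbb{R}^{n}$,
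\[
e^{i\xi\cdot Y_{t}}-\int_{0}^{t}e^{i\xi\cdot Y_{s-}}\int(e^{i\xi\cdot y}-1)\,q_{s}(dy)\,ds
\]
is a martingale. Then the jump measure of $Y$ has compensator $q_{s}(dy)ds$, and $Y_{t}=Y_{0}+\sum_{s\leq t}(Y_{s}-Y_{s-})$.

\smallskip\noindent\textbf{(R2)} (See \cite[Theorem~II.7.4]{IW89}.) Let $\mathbb{X}$ and $\mathbb{B}$ be standard Borel spaces, and let $\nu$ be a $\sigma$-finite measure on $\mathbb{B}$. Let $\mathsf{N}$ be an adapted point process with marks in $\mathbb{X}$, such that $\esp[\mathsf{N}((0,t]\times U_{m})]<\infty$ for all $t$ and some sets $U_{m}\uparrow\mathbb{X}$. Suppose that its compensator is $\nu\{B:\vartheta_{s}(B)\in dy\}\,ds$, where $\vartheta$ is predictable with values in $\mathbb{X}\cup\{\partial\}$ and $\partial$ is a cemetery point. Then an extension of the filtered probability space carries a Poisson point process $\Pi$, relative to the extended filtration and with intensity $ds\otimes\nu$, such that the points of $\mathsf{N}$ are exactly the $(s,\vartheta_{s}(B))$ with $(s,B)\in\Pi$ and $\vartheta_{s}(B)\neq\partial$.

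\begin{lem}\label{lem:representation}
Let $A$ solve $(\linf,\dom_{0},A_{0})$. On an extension of the probability space, there exists $\Pi$ such that $(A,\Pi)$ solves the growth equation.
\end{lem}

\begin{proof}
The martingales associated with $\dom_{0}$ are c\`adl\`ag, so they remain martingales in the usual augmentation of the natural filtration. Let $(f_{j})_{j\geq1}$ be a family in $C_{c}(\rd)$ which separates Radon measures. Define the $\mathbb{R}^{\mathbb{N}}$-valued processes
\[
Y_{t}=\Big(\int_{A_{t}}f_{j}\Big)_{j\geq1},\qquad\vartheta_{s}(B)=\Big(\un_{\{B\sim A_{s-}\}}\int_{B\setminus A_{s-}}f_{j}\Big)_{j\geq1}.
\]
Then $\vartheta$ is predictable, and $\int|\vartheta^{j}_{s}(B)|\,\nu(dB)\leq\beta\|f_{j}\|_{1}$.

For $\xi\in\mathbb{R}^{n}$, the real and imaginary parts of $A\mapsto\exp(i\int_{A}\sum_{j\leq n}\xi_{j}f_{j})$ belong to $\dom_{0}$. So (R1) applies to $(Y^{1},\dots,Y^{n})$, with $q_{s}$ the image of $\nu$ under $(\vartheta^{1}_{s},\dots,\vartheta^{n}_{s})$, restricted to $\mathbb{R}^{n}\setminus\{0\}$. In particular, $Y^{j}_{t}-Y^{j}_{0}$ is the sum of the jumps of $Y^{j}$ in $(0,t]$.

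Let $\mathsf{N}$ be the jump measure of $Y$ on $\mathbb{X}=\mathbb{R}^{\mathbb{N}}\setminus\{0\}$, and let $U_{m}=\{y:\max_{j\leq m}|y_{j}|>1/m\}$. These sets increase to $\mathbb{X}$, and $\nu\{B:\vartheta_{s}(B)\in U_{m}\}\leq m\beta\sum_{j\leq m}\|f_{j}\|_{1}$. By (R1),
\[
\mathsf{N}((0,t]\times C)-\int_{0}^{t}\nu\{B:\vartheta_{s}(B)\in C\}\,ds
\]
is a martingale for every cylinder set $C\subseteq U_{m}$. By the monotone class theorem, the same is true for every Borel set $C\subseteq U_{m}$. We can therefore apply (R2), with $\partial=0$. It provides $\Pi$ such that a.s., for all $j$ and $t$,
\[
\int_{A_{t}}f_{j}=\int_{A_{0}}f_{j}+\sum_{(s,B)\in\Pi,\ s\leq t}\un_{\{B\sim A_{s-}\}}\int_{B\setminus A_{s-}}f_{j}.
\]
The function $\sum_{(s,B)\in\Pi,\,s\leq t}\un_{B}$ is a.s.\ locally integrable. By the choice of $(f_{j})$, we deduce that, almost everywhere in $\rd$,
\[
\un_{A_{t}}=\un_{A_{0}}+\sum_{(s,B)\in\Pi,\ s\leq t}\un_{\{B\sim A_{s-}\}}\un_{B\setminus A_{s-}}.
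\]
Hence $A$ is nondecreasing, and $A_{t}$ is contained in the right-hand side of \eqref{eq:growth}. Conversely, if $(s,B)\in\Pi$, $s\leq t$ and $B\sim A_{s-}$, then $A_{t}$ contains both $A_{s-}$ and $B\setminus A_{s-}$, so it contains $B$.
\end{proof}

\subsection{A lemma on Minkowski differences}

\begin{lem}\label{lem:density}
Let $E$ be a bounded open set. Suppose that for every $a\in(1,2]$, each point of $\overline{E}$ lies in $aB$ for some ball $B\subseteq E$. Then, for every closed set $\Gamma$, the set $(\Gamma-\overline{E})\setminus(\Gamma-E)$ has zero Lebesgue measure.
\end{lem}

\begin{proof}
The set $W=\Gamma-E$ is open. Let $v=g-z\notin W$, with $g\in\Gamma$ and $z\in\overline{E}$. Given $a\in(1,2]$, choose $B(x,r)\subseteq E$ such that $|z-x|<ar$, and set $w=g-x$. Then $B(w,r)\subseteq W$ and $r\leq|v-w|<ar$.

Let $h=(a-1)r\leq r$, and let $w'$ be the point of the segment $[w,v]$ at distance $r-h$ from $w$. We have $|v-w'|<2h$, so
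\[
B(w',h)\subseteq W\cap B(v,3h),\qquad\text{and hence}\qquad|W\cap B(v,3h)|\geq3^{-d}\,V_{3h}.
\]
Since $r$ is at most the diameter of $E$, we have $h\to0$ as $a\downarrow1$. So $v$ is a point of $W^{c}$ at which $W^{c}$ does not have density~$1$. By the Lebesgue density theorem, such points form a null set.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BEV10} N.~H. Barton, A.~M. Etheridge and A.~V\'eber. A new model for evolution in a spatial continuum. \emph{Electron. J. Probab.} 15 (2010), 162--216.

\bibitem{BEV13} N.~Berestycki, A.~M. Etheridge and A.~V\'eber. Large scale behaviour of the spatial $\Lambda$-Fleming-Viot process. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 49 (2013), 374--401.

\bibitem{D03} M.~Deijfen. Asymptotic shape in a continuum growth model. \emph{Adv. in Appl. Probab.} 35 (2003), 303--318.

\bibitem{EG92} L.~C. Evans and R.~F. Gariepy. \emph{Measure Theory and Fine Properties of Functions}. CRC Press, 1992.

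\bibitem{G08} J.-B. Gou\'er\'e. Subcritical regimes in the Poisson Boolean model of continuum percolation. \emph{Ann. Probab.} 36 (2008), 1209--1220.

\bibitem{G09} J.-B. Gou\'er\'e. Subcritical regimes in some models of continuum percolation. \emph{Ann. Appl. Probab.} 19 (2009), 1292--1318.

\bibitem{H85} P.~Hall. On continuum percolation. \emph{Ann. Probab.} 13 (1985), 1250--1266.

\bibitem{IL25} J.~L. Igelbrink and A.~Louvet. Effect of stochasticity on the growth of the $\infty$-parent SLFV process. arXiv:2507.22484.

\bibitem{IW89} N.~Ikeda and S.~Watanabe. \emph{Stochastic Differential Equations and Diffusion Processes}, 2nd edition. North-Holland, 1989.

\bibitem{JS03} J.~Jacod and A.~N. Shiryaev. \emph{Limit Theorems for Stochastic Processes}, 2nd edition. Springer, 2003.

\bibitem{L23} A.~Louvet. Stochastic measure-valued models for populations expanding in a continuum. \emph{ESAIM Probab. Stat.} 27 (2023). arXiv:2103.02902.

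\bibitem{LR24} A.~Louvet and M.~I. Roberts. Asymptotics for the growth of the infinite-parent spatial Lambda-Fleming-Viot model. arXiv:2402.00601.

\bibitem{LV24} A.~Louvet and A.~V\'eber. Measure-valued growth processes in continuous space and growth properties starting from an infinite interface. \emph{Stochastic Process. Appl.} (2024). arXiv:2205.03937.

\bibitem{MPV01} M.~V. Menshikov, S.~Yu. Popov and M.~Vachkovskaia. On the connectivity properties of the complementary set in fractal percolation models. \emph{Probab. Theory Related Fields} 119 (2001), 176--186.

\end{thebibliography}

\end{document}
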